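\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[margin=1in]{geometry}
\usepackage{times}

\newcommand{\OPT}{\mathcal{OPT}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Asymmetric $k$-center under Approximate Perturbation Resilience:\\ The Threshold is Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asymmetric $k$-center has no constant-factor approximation unless $P=NP$. Balcan, Haghtalab, and White showed
that it can nevertheless be solved exactly under $2$-perturbation resilience, and that the factor $2$ is tight.
They also studied $(\alpha,\epsilon)$-perturbation resilience, which lets $\epsilon n$ points change clusters.
There, their algorithm needs $\alpha=3$, together with optimal clusters of size greater than $2\epsilon n$.

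We lower $\alpha$ to the optimal value. Under the same condition on cluster sizes, we give a deterministic
polynomial time algorithm which, on every $(2,\epsilon)$-perturbation resilient instance, returns a
$2$-approximate solution whose clustering is $\epsilon$-close to the optimal one. Resilience to metric
perturbations suffices, and the case $\epsilon=0$ is the exact recovery theorem above.

We then prove two lower bounds which hold for every constant $\alpha$. First, it is NP-hard to find the optimal
clustering of such an instance, or to improve the approximation ratio $2$. Second, without the condition on
cluster sizes it is NP-hard even to find a clustering that is $0.49$-close to the optimal one. The latter task
is easy for symmetric $k$-center once $\alpha\geq 2$ and $\epsilon\leq 0.49$.
\end{abstract}

\section{Introduction}

In the $k$-center problem, we choose $k$ of $n$ given points as centers so that every point is as close as
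possible to some center. When distances are asymmetric, as with travel times in a directed network, the best
approximation ratio achievable in the worst case is $\Theta(\log^* n)$ under standard complexity assumptions
\cite{PV,Archer,Chuzhoy}. A common response to such lower bounds is to study instances whose optimal solution is
stable. An instance is \emph{$\alpha$-perturbation resilient} ($\alpha$-PR) \cite{BiluLinial} if its optimal
clustering survives whenever each distance is multiplied by a factor between $1$ and $\alpha$. The main theorem of
Balcan, Haghtalab, and White \cite{BHW} is that asymmetric $k$-center can be solved in polynomial time under
$2$-PR, while no smaller factor suffices unless $NP=RP$.

A single borderline point is enough to destroy perturbation resilience. For this reason, Balcan and Liang
\cite{BalcanLiang} introduced \emph{$(\alpha,\epsilon)$-perturbation resilience}, under which a perturbation may
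move up to $\epsilon n$ points between clusters. The goal is then to find a clustering that is $\epsilon$-close to
the optimal one. For asymmetric $k$-center, this is achieved in \cite[Theorem 6.17]{BHW} when $\alpha=3$ and all
optimal clusters have more than $2\epsilon n$ points. We know of no later improvement. This leaves three
questions. Does tolerating errors really require a larger $\alpha$? Can the optimal clustering be found exactly?
Is the condition on cluster sizes needed to find a close clustering? In this work, we answer all three.

\subsection{Our results and techniques}

Table \ref{tab:results} compares our results with those of \cite{BHW}.

\paragraph{Asymmetric $k$-center under $(2,\epsilon)$-perturbation resilience.}
In Section \ref{sec:alg}, we give a polynomial time algorithm that finds an $\epsilon$-close clustering under
$(2,\epsilon)$-PR, provided the optimal clusters have more than $2\epsilon n$ points. Its cost is at most twice
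the optimum, and only metric perturbations are used. At $\epsilon=0$ the size condition is vacuous, so the result
contains the $2$-PR theorem of \cite{BHW} as well as their asymmetric $(3,\epsilon)$-PR theorem. By
\cite[Theorem 3.6]{BHW}, it fails for every $\alpha<2$ unless $NP=RP$. The exponent of our running time does not
depend on $k$ or $\epsilon$. It is very large, however, so the algorithm is of theoretical interest only.

The argument for $\alpha=3$ lets one optimal center take over a neighboring cluster, which uses three hops. With
two hops, all we can do is replace an optimal center by one of its in-neighbors. We show that a linear program
computes a fractional choice of one in-neighbor per optimal center. It does not reveal which candidates belong to
the same center. To round it, we treat the points as voters who rank the candidates by distance, and we read
off the missing information from their rankings.

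\paragraph{Hardness of exact recovery.}
In Section \ref{sec:exact}, we show that for every $\alpha$, it is NP-hard to beat the ratio $2$ on
$(\alpha,\epsilon)$-PR instances with clusters larger than $2\epsilon n$. In particular, exact recovery is hard.
For symmetric $k$-center, exact recovery is possible at $\alpha=3$ \cite[Theorem 6.1]{BHW}.

\paragraph{Hardness with small clusters.}
It is shown in \cite[Theorem 6.18]{BHW} that without a size condition, the \emph{cost} is hard to approximate.
This does not rule out finding a close \emph{clustering}, and in the symmetric case any $2$-approximation finds
one. In Section \ref{sec:small}, we show that in the asymmetric case it is NP-hard to achieve any constant error
below $1/2$. This holds for all constants $\alpha$ and $\epsilon>0$, even if all clusters have $n^{0.99}$ points.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
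\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Assumption} & \textbf{Cluster sizes} & \textbf{Result} & \textbf{Reference}\\ \hline\hline
$2$-PR & any & $\OPT$ & \cite{BHW}\\ \hline
$(3,\epsilon)$-PR & $>2\epsilon n$ & $\epsilon$-close, ratio $3$ & \cite{BHW}\\ \hline\hline
$(2,\epsilon)$-metric PR & $>2\epsilon n$ & $\epsilon$-close, ratio $2$ & Theorem \ref{thm:main}\\ \hline
$(\alpha,\epsilon)$-PR, any $\alpha$ & $>2\epsilon n$ & ratio $<2$ is NP-hard & Theorem \ref{thm:exact}\\ \hline
$(\alpha,\epsilon)$-PR, any $\alpha$ & $\geq n^{0.99}$ & $0.49$-close is NP-hard & Theorem \ref{thm:small}\\ \hline
\end{tabular}
\caption{Asymmetric $k$-center under perturbation resilience.}\label{tab:results}
\end{table}

\subsection{Related work}

\paragraph{Clustering.}
The optimal approximation ratio for symmetric $k$-center is $2$ \cite{Gonzalez,HS}. For the asymmetric problem,
Panigrahy and Vishwanathan \cite{PV} obtained $O(\log^* n)$ and Archer \cite{Archer} obtained $O(\log^* k)$.
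Chuzhoy et al.\ \cite{Chuzhoy} proved a matching lower bound by stacking hard instances of hypergraph vertex cover
\cite{DGKR}. Section \ref{sec:small} uses their stacking construction.

\paragraph{Perturbation resilience.}
For symmetric center-based objectives, exact algorithms were given at $\alpha=3$ \cite{ABS}, then at $1+\sqrt2$
\cite{BalcanLiang}, and then at $2$ by Angelidakis et al.\ \cite{AMM}, who introduced metric perturbation
resilience. Chekuri and Gupta \cite{CG} showed that the natural LP for asymmetric $k$-center is integral under
$2$-metric PR. We start from the same LP, but by Theorem \ref{thm:exact} we cannot hope to extract an optimal
solution from it. Exact resilience has also been studied for non-uniform $k$-center \cite{Band} and for
sum-of-radii clustering \cite{RR}.

\paragraph{Other related notions.}
Approximation stability \cite{BBG} asks that all near-optimal clusterings be close to a target. Lemma
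\ref{lem:close} below is a property of this kind for Voronoi partitions, and it is the only consequence of
resilience that our algorithm uses. The minimax argument in Lemma \ref{lem:leader} comes from work on committee
selection \cite{JMW,CLRVW}.

\section{Preliminaries and basic properties}\label{sec:prelim}

An instance consists of a set $S$ of $n$ points, an integer $k<n$, and distances $d(u,v)$ which obey the directed
triangle inequality, with $d(u,u)=0$ and $d(u,v)>0$ for $u\neq v$. We write $d(X,p)=\min_{u\in X}d(u,p)$, and the
\emph{cost} of $X\subseteq S$ is $\max_{p\in S}d(X,p)$. A solution is a set of exactly $k$ distinct centers. An
optimal clustering is obtained from a solution of minimum cost by sending each point to a nearest center, with ties
broken in any way. We fix an optimal clustering $\OPT=\{C_1,\dots,C_k\}$, with centers $c_1,\dots,c_k$ and cost
$r^*$. A clustering $\{C_1',\dots,C_k'\}$ is \emph{$\epsilon$-close} to $\OPT$ if
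$\sum_i|C_i\setminus C'_{\sigma(i)}|\leq\epsilon n$ for some permutation $\sigma$.

A function $d'$ with $d\leq d'\leq\alpha d$ is an \emph{$\alpha$-perturbation} of $d$. It is a \emph{metric}
perturbation if it obeys the directed triangle inequality.

\begin{definition}[$(\alpha,\epsilon)$-perturbation resilience]
An instance is $(\alpha,\epsilon)$-PR if every optimal clustering of every $\alpha$-perturbation is
$\epsilon$-close to $\OPT$. It is $(\alpha,\epsilon)$-metric PR if this holds for all metric
$\alpha$-perturbations.
\end{definition}

Our algorithm needs only the weaker, metric condition, while our hard instances satisfy the stronger one.

Fix a total order on $S$. We say that $p$ \emph{prefers} $u$ to $v$ if $d(u,p)<d(v,p)$, or if these distances are
equal and $u$ precedes $v$. The \emph{favorite} of $p$ in a set $X$ is the member it prefers to all others. The
\emph{Voronoi partition} of $X$ sends each point to its favorite. The following lemma is a version of
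\cite[Theorem 3.1]{BHW}.

\begin{lemma}\label{lem:close}
In a $(2,\epsilon)$-metric PR instance, the Voronoi partition of every solution of cost at most $2r^*$ is
$\epsilon$-close to $\OPT$.
\end{lemma}

\begin{proof}
Let $\psi(a)=\min(2a,\max(a,2r^*))$ and $d'=\psi\circ d$. The function $\psi$ is nondecreasing, and it is
subadditive because $\psi(a)/a$ is nonincreasing. Hence $d'$ is a metric $2$-perturbation. Its optimal cost is
$\psi(r^*)=\psi(2r^*)$, so every solution of cost at most $2r^*$ under $d$ is optimal under $d'$. By monotonicity,
the favorite of each point is a nearest center under $d'$.
\end{proof}

\section{Asymmetric $k$-center under $(2,\epsilon)$-perturbation resilience}\label{sec:alg}

\begin{theorem}\label{thm:main}
There is a deterministic polynomial time algorithm with the following guarantee for every $\epsilon\geq0$. Given
a $(2,\epsilon)$-metric PR instance of asymmetric $k$-center with $|C_i|>2\epsilon n$ for all $i$, it returns a
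solution of cost at most $2r^*$ whose Voronoi partition is $\epsilon$-close to $\OPT$.
\end{theorem}

\paragraph{Proof idea.}
Let $\Gamma(v)=\{u\mid d(u,v)\leq r^*\}$. Any set that meets every $\Gamma(c_i)$ has cost at most $2r^*$, so we
look for such a set of size $k$. After guessing at most six centers, the remaining sets $\Gamma(c_i)$ are
disjoint, and the LP must put weight exactly one on each. Its support is thus divided into $k$ hidden
\emph{types}, and we need one point of each type.

The LP weights let us approximate almost all of the clusters. It is then tempting to let each cluster choose its
most popular candidate, but two clusters may choose the same type. For example, suppose that the types are
$\{a,a'\}$ and $\{m\}$, that $C_1$ ranks the candidates as $a,m,a'$, and that $C_2$ ranks them as $a',m,a$. Both
$\{a,m\}$ and $\{a',m\}$ induce the correct partition, yet the top choices $a,a'$ miss a type. Our main structural
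result is that, after a constant number of further guesses, every collision looks like this example: once the
common type is set aside, the two clusters agree on what comes next. Conversely, such an agreement certifies that
we have found a type, or a union of two types. We commit to one point from each certified type and repeat until no
collision is left.

\paragraph{Formal analysis.}
For the rest of this section, we assume the hypotheses of Theorem \ref{thm:main} and set
$t=\lfloor\epsilon n\rfloor$, so that $|C_i|\geq 2t+1$. We say that $u$ \emph{beats} $v$ on $C_i$ if more than half
of $C_i$ prefer $u$ to $v$. Lemma \ref{lem:close} immediately gives the following.

\begin{fact}\label{fact:win}
Let $X$ be a solution of cost at most $2r^*$. For each $C_i$, one member of $X$, the \emph{winner} of $C_i$, is the
favorite of at least $|C_i|-t>|C_i|/2$ of its points. Every member of $X$ wins exactly one cluster. At most $t$
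points in total are \emph{misplaced}, meaning that their favorite is not the winner of their cluster.
\end{fact}

Note that a member of $X$ wins $C_i$ if and only if it beats every other member of $X$ on $C_i$.

\subsection{Structure of optimal centers}

We first show that few centers are redundant at radius $2r^*$. The idea of deriving a contradiction from three
spare centers appears in \cite[Lemma 6.16]{BHW}.

\begin{lemma}\label{lem:spare}
No set of at most $k-3$ points has cost at most $2r^*$.
\end{lemma}

\begin{proof}
Suppose that $Y$ is such a set, padded to size $k-3$. Then Fact \ref{fact:win} applies to $Y\cup D$ for every
triple $D\subseteq S\setminus Y$.

If $t=0$, each center lies in the cluster it wins, so every $Y\cup D$ meets each cluster exactly once. Then all
points outside $Y$ lie in the three clusters that $Y$ misses. There are at least four such points, so two share a
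cluster. A triple containing both gives a contradiction.

Now let $t\geq1$, so $n\geq3k$. For $u\notin Y$, let $I(u)$ be the set of clusters on which $u$ beats every member
of $Y$. If $u\in D$, then $u$ can win only a cluster in $I(u)$, and every cluster in $I(u)$ is won by a member of
$D$. At most $k$ points beat all other points of $S$ on some cluster, so we can choose distinct $u,v\notin Y$ that
do not. By the previous observation, $I(u)\cup I(v)$ is contained in a set of three clusters. One of the two points,
say $u$, fails to beat the other on two of these clusters. On the third, $u$ fails to beat some point $z\neq u$.
Choose $D$ so that $Y\cup D$ contains $u$, $v$, and $z$. Then $u$ wins no cluster, a contradiction.
\end{proof}

\begin{lemma}\label{lem:B}
There is a set $B$ of at most six optimal centers such that the sets $\Gamma(c_i)$ with $c_i\notin B$ are disjoint
from each other and from $B$.
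\end{lemma}

\begin{proof}
Join two optimal centers $c_i,c_j$ by an edge if $\Gamma(c_i)\cap\Gamma(c_j)\neq\emptyset$, and let $B_0$ be the
set of endpoints of a maximal matching. Replacing each matched pair by a point of this intersection keeps the cost
at most $2r^*$, so $|B_0|\leq4$ by Lemma \ref{lem:spare}. Let $B_1$ consist of the centers $c_i\notin B_0$ for
which $\Gamma(c_i)$ meets $B_0$. Deleting $B_1$ from the optimal centers also keeps the cost at most $2r^*$, so
$|B_1|\leq2$. Let $B=B_0\cup B_1$. The sets $\Gamma(c_i)$ with $c_i\notin B_0$ are pairwise disjoint by maximality.
In particular, those with $c_i\notin B$ avoid $B_1$, and they avoid $B_0$ by definition.
\end{proof}

Next we describe the data maintained by the algorithm. We write $x(A)=\sum_{u\in A}x_u$.

\begin{definition}
A \emph{state} $(U,x,\F)$ consists of a set $U\subseteq S$, positive weights $x$ on $U$, and a family $\F$ of
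subsets of $U$, each of weight $1$. It is \emph{valid} with \emph{types} $T_1,\dots,T_k$ if the types partition $U$
and the following hold, where a \emph{transversal} is a set consisting of one point of each type.
\begin{enumerate}
\item For all $i$, we have $T_i\in\F$ and $T_i\subseteq\Gamma(c_i)$.
\item Some transversal meets every member of $\F$.
\end{enumerate}
\end{definition}

The algorithm knows the state but not the types. Every transversal has cost at most $2r^*$, so Fact \ref{fact:win}
applies to it.

\begin{lemma}\label{lem:init}
Given $r^*$ and $B$, a valid state with $|\F|\leq n$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Consider the linear program in the variables $x_u\geq0$, for $u\in S\setminus B$, with constraints
\[
x(S\setminus B)=k-|B|,\qquad x(\Gamma(v))\geq1\quad\text{for all $v$ with $\Gamma(v)\cap B=\emptyset$}.
\]
The indicator vector of the optimal centers outside $B$ is feasible. Maximize each coordinate separately and
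average the results. This gives a feasible $x$ that is positive on all these centers. By Lemma \ref{lem:B}, the
$k-|B|$ sets $\Gamma(c_i)$ with $c_i\notin B$ are disjoint and each has weight at least $1$. Hence each has weight
exactly $1$, and together they contain the support of $x$.

Let $U$ be this support together with $B$, and give the points of $B$ weight $1$. Let $\F$ consist of the
singletons of $B$ and of those sets $\Gamma(v)\cap U$ that avoid $B$ and have weight $1$. The types are $\{c_i\}$
for $c_i\in B$ and $\Gamma(c_i)\cap U$ otherwise. The optimal centers form a transversal meeting every member of
$\F$.
\end{proof}

States are modified by only one operation. For $Z\subseteq W\subseteq U$, to \emph{shrink $W$ to $Z$} means to
delete $W\setminus Z$ from $U$, give each point of $Z$ weight $1$, delete all members of $\F$ that meet $W$, and add
the singletons of $Z$ to $\F$.

\begin{fact}\label{fact:shrink}
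Suppose that $W$ is a union of types of a valid state and that $Z$ consists of one point from each of them. Then
shrinking $W$ to $Z$ gives a valid state, in which these types have become singletons. Every transversal of the
new state is a transversal of the old one.
\end{fact}

For condition 2, take the old transversal that meets every member of $\F$ and replace its points in $W$ by $Z$.

\subsection{Approximating the clusters}

In this subsection, we work in the state from Lemma \ref{lem:init}. A \emph{random transversal} picks a point from
each type independently, according to $x$. Two points \emph{agree} if they have the same favorite in it. We cannot
sample a random transversal, because the types are hidden. Still, we can distinguish pairs that almost always agree
from pairs that almost never do.

Replace each $u\in U$ by an interval of length $x_u$. Each type is now a set of measure $1$, and a random
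transversal is given by one uniform \emph{sample} from each type. A point $p$ orders the intervals by preference,
and it orders each interval from left to right. Let $Q_p$ and $N_p$ be the initial segments of this order of
measure $0.4$ and $1$, respectively. Writing $\lambda$ for the measure, we call $p$ and $q$ \emph{linked} if
\[
\lambda(Q_p\cap Q_q)\geq0.01\qquad\text{or}\qquad\lambda(N_p\cap N_q)\geq0.6 .
\]
This can be tested without knowing the types.

\begin{lemma}\label{lem:link}
Linked points agree with probability at least $1/500$. Points that are not linked disagree with probability at
least $1/2000$.
\end{lemma}

\begin{proof}
Let $O\subseteq W$ have measures $o_j\leq w_j$ within $T_j$. The probability that exactly one sample lies in $W$,
and that it lies in $O$, is
\begin{equation}\label{eq:one}
\sum_j o_j\prod_{l\neq j}(1-w_l)\ \geq\ \lambda(O)\,(1-\lambda(W)).
\end{equation}
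If $O$ and $W$ are the intersection and union of an initial segment of $p$ and one of $q$, this event implies that
$p$ and $q$ agree.

\emph{Linked points.} If $\lambda(Q_p\cap Q_q)\geq0.01$, then \eqref{eq:one} gives probability at least
$0.01\cdot0.2=1/500$. Otherwise take $O=N_p\cap N_q$ and $W=N_p\cup N_q$, so that $\lambda(O)\geq0.6$,
$\lambda(W)\leq1.4$, and $\lambda(W\setminus O)\leq0.8$. Suppose $w_1$ is the largest $w_j$. The others are at most
$0.7$, and $1-w\geq0.3^{w/0.7}$ on $[0,0.7]$ by convexity. So any product of factors $1-w_l$ over distinct $l\neq1$ is
at least $0.09$. If $o_1\geq0.1$, the first term of the sum in \eqref{eq:one} is at least $0.009$. If $o_1<0.1$,
then $w_1<0.9$, and the other terms add up to at least $0.5\cdot0.1\cdot0.09>1/500$.

\emph{Points that are not linked.} The disjoint sets $D=Q_p\setminus Q_q$ and $D'=Q_q\setminus Q_p$ each have
measure more than $0.39$. Since $D\cap N_q$ and $D'\cap N_p$ lie in $N_p\cap N_q$, we have
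$\lambda(D\setminus N_q)+\lambda(D'\setminus N_p)>0.18$. By symmetry, assume that $E=D'\setminus N_p$ has measure more
than $0.09$. Let $T$ be the type with the largest share of $D'$.

Case 1: $\lambda(D'\setminus T)\geq0.01$. The points disagree if exactly two samples lie in $Q_p\cup Q_q$, one in
$D$ and one in $D'$. This has probability at least
\[
0.2\sum_j\lambda(D\cap T_j)\,\lambda(D'\setminus T_j)\ \geq\ 0.2\cdot0.39\cdot0.01\ >\ 1/2000.
\]

Case 2: $\lambda(D'\setminus T)<0.01$. Then $\lambda(Q_q\setminus T)<0.02$ and $\lambda(E\cap T)>0.08$. Since $N_p$
and $T$ have equal measure, $\lambda(N_p\setminus T)=\lambda(T\setminus N_p)>0.08$. So there is a set
$H\subseteq N_p\setminus(T\cup Q_q)$ of measure $0.06$. Suppose that the sample from $T$ lies in $E$, and that exactly
one sample lies in $H\cup(Q_q\setminus T)$ and this sample is in $H$. These two events are independent, so by
\eqref{eq:one} both occur with probability at least $0.08\cdot0.06\cdot0.92>1/2000$. The sample from $T$ is then
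the favorite of $q$, while $p$ prefers the sample in $H$ to it.
\end{proof}

Call a set $G$ \emph{accurate} for $C_i$ if $|G\triangle C_i|\leq|C_i|/20$, and let $K=4\cdot10^5$.

\begin{lemma}\label{lem:groups}
Given $t$, we can compute in polynomial time a family of disjoint sets, called \emph{groups}, with the following
property. After discarding at most $K$ suitable groups, at least $k-K$ groups remain, and they are accurate for
distinct clusters.
\end{lemma}

\begin{proof}
In the graph of linked pairs on $S$, delete a maximal family of vertex-disjoint induced paths on three vertices.
What remains is a disjoint union of cliques. The groups are the cliques with more than $t$ points.

Call a point \emph{reliable} if a random transversal misplaces it with probability at most $1/5000$. By Fact
\ref{fact:win}, at most $5000t$ points are unreliable. Two reliable points of the same cluster disagree with
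probability at most $1/2500$, and two reliable points of different clusters agree with probability at most
$1/2500$. By Lemma \ref{lem:link}, reliable points are linked exactly when they share a cluster. Hence every deleted
path contains an unreliable point, and the set $E$ of unreliable or deleted points has size at most $15000t$.

Let $G_i$ be the clique containing $C_i\setminus E$, with $G_i=\emptyset$ if $C_i\subseteq E$. Then
$G_i\setminus E=C_i\setminus E$, so the $G_i$ are disjoint and $\sum_i|G_i\triangle C_i|\leq2|E|\leq30000t$. An
inaccurate $G_i$ contributes more than $t/10$ to this sum, so there are at most $300000$ of them. An accurate $G_i$
has more than $t$ points and is therefore a group. Finally, a group other than the $G_i$ lies inside $E$, so there
are at most $15000$ such groups.
\end{proof}

\subsection{Leaders}

From now on, we consider an arbitrary valid state. We say that $u$ \emph{dominates} $v$ on $C_i$ if at least
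$19/20$ of $C_i$ prefer $u$ to $v$.

\begin{definition}
A point of $U$ is a \emph{leader} of $C_i$ if it dominates on $C_i$ every point of every other type. The cluster
$C_i$ is \emph{$s$-clean} if every set of at most $s$ points of distinct types extends to a transversal that
misplaces at most $|C_i|/20$ points of $C_i$.
\end{definition}

All leaders of $C_i$ have the same type. A leader of $C_i$ wins $C_i$ in every transversal that contains it, so no
point is a leader of two clusters.

\begin{lemma}\label{lem:leader}
Let $C_i$ be $2$-clean. Then the following hold on $C_i$.
\begin{enumerate}
\item Every non-leader in $U$ is dominated by a point of another type.
\item Every leader is preferred to every non-leader in $U$ by at least $9/10$ of $C_i$.
\item There is a leader.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, suppose that $u$ does not dominate a point $v$ of another type. Extend $\{u,v\}$ to a transversal as in
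the definition of cleanness. The winner of $C_i$ dominates all other members, so it differs from $u$ and dominates
$u$.

For part 2, let $a$ be a leader and $u$ a non-leader. If their types differ, then $a$ dominates $u$. Otherwise $a$
dominates the point given by part 1, which in turn dominates $u$.

For part 3, suppose there is no leader. We claim that for all $y,y'\in U$, some $w\in U$ is preferred to both by at
least $17/20$ of $C_i$. Let $v=y'$ if $y$ and $y'$ have different types, and otherwise let $v$ be a point of another
type that dominates $y'$. Extend $\{y,v\}$ to a transversal as above, with winner $w_0$, and let $w$ dominate $w_0$.
Each of the three choices $v,w_0,w$ loses at most $1/20$ of $C_i$, which proves the claim.

Let $f(w,u)$ be the fraction of $C_i$ that prefer $w$ to $u$, with $f(u,u)=0$. The zero-sum game on $U$ with payoff
$f(w,u)-f(u,w)$ has value $0$. So there is a distribution $\mu$ on $U$ such that $\sum_u\mu(u)f(w,u)\leq1/2$ for all
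$w\in U$. For $p\in C_i$, let $h_p(y)$ be the $\mu$-mass of $y$ together with all points to which $p$ prefers $y$. For
$y\sim\mu$ and $s\in[0,1]$, we have $\Pr[h_p(y)\leq s]\leq s$. Hence $\max(h_p(y),h_p(y'))$ has expectation at least
$2/3$ for independent $y,y'\sim\mu$. Fix $y,y'$ for which the average of this maximum over $p\in C_i$ is at least
$2/3$. The point $w$ from the claim satisfies $\sum_u\mu(u)f(w,u)\geq2/3-3/20>1/2$, a contradiction.
\end{proof}

The next lemma describes the collisions mentioned in the proof idea.

\begin{lemma}\label{lem:collision}
Let $C_i\neq C_j$ be $3$-clean clusters whose leaders have the same type $T$. Then there is a nonempty subset $M$
of one type other than $T$, such that every point of $M$ is preferred to every point of $U\setminus(T\cup M)$ by at
least $9/10$ of $C_i$ and by at least $9/10$ of $C_j$.
\end{lemma}

\begin{proof}
Let $a$ and $a'$ be leaders of $C_i$ and $C_j$, respectively. Both clusters remain $2$-clean when $T$ is shrunk to a
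single point. Let $M$ be the set of leaders of $C_i$ after shrinking $T$ to $\{a'\}$, and let $M'$ be the set of
leaders of $C_j$ after shrinking $T$ to $\{a\}$. Both are nonempty by Lemma \ref{lem:leader}. We have $a'\notin M$
because $a'$ wins $C_j$, and similarly $a\notin M'$. By part 2 of Lemma \ref{lem:leader}, it suffices to prove $M=M'$.

Suppose that $m\in M\setminus M'$. By part 1 of Lemma \ref{lem:leader}, applied after shrinking $T$ to $\{a\}$, there
is a transversal $X$ containing $a$, $m$, and a point that dominates $m$ on $C_j$. In $X$, the point $m$ does not
win $C_j$. It does not win $C_i$ either, since $a$ does. So it wins a third cluster $C_l$, and it is the favorite of
at least $|C_l|-t>t$ points of $C_l$.

Now replace $a$ by $a'$ in $X$. Each of these points of $C_l$ has favorite $m$ or $a'$ in the new transversal. But
there, $m$ wins $C_i$ and $a'$ wins $C_j$. So more than $t$ points are misplaced, contradicting Fact \ref{fact:win}.
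Hence $M\subseteq M'$, and the reverse inclusion is symmetric.
\end{proof}

The algorithm sees the clusters only through the groups. For $u,v\in U$, we say that $v$ \emph{challenges} $u$ in a
group $G$ if at least $1/4$ of $G$ prefer $v$ to $u$. Let $a_G$ be a point of $U$ with the fewest challengers in $G$.

\begin{fact}\label{fact:challenge}
Let $G$ be accurate for $C_i$, and let $u\neq v$ be points of $U$.
\begin{enumerate}
\item If at least $9/10$ of $C_i$ prefer $u$ to $v$, then $u$ challenges $v$ and $v$ does not challenge $u$.
\item If $v$ does not challenge $u$, then $u$ beats $v$ on $C_i$.
\item If $C_i$ is $2$-clean, then $a_G$ is a leader of $C_i$.
\end{enumerate}
\end{fact}

\begin{proof}
In part 1, at most $0.15|C_i|<|G|/4$ points of $G$ prefer $v$. In part 2, at most $|G|/4+|C_i|/20<|C_i|/2$ points of
$C_i$ prefer $v$. For part 3, combine part 1 with Lemma \ref{lem:leader}. A leader is challenged only by other
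leaders, while a non-leader is challenged by all leaders.
\end{proof}

\subsection{Certifying types}

\begin{definition}
A \emph{certificate} $(G,G',A,M)$ consists of two distinct groups, a set $A\in\F$ containing $a_G$ and $a_{G'}$, and
a nonempty set $M\subseteq U\setminus A$ with $x(M)\leq1$, such that every point that challenges a point of $M$ in $G$
or in $G'$ lies in $A\cup M$.
\end{definition}

A certificate minimizing $x(M)$ can be found in polynomial time, if one exists. Try all $G$, $G'$, $A$ and all
$m\in U\setminus A$. Starting from $M=\{m\}$, repeatedly add the challengers that lie outside $A$.

\begin{lemma}\label{lem:cert}
Suppose that the state is valid and that the current groups are accurate for distinct $3$-clean clusters.
\begin{enumerate}
\item If there is no certificate, then the points $a_G$ have pairwise distinct types.
\item Let $(G,G',A,M)$ be a certificate minimizing $x(M)$. If $x(M)<1$, then $A$ is a type. If $x(M)=1$, then
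$A\cup M$ is a union of two types.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fact \ref{fact:challenge}, each $a_G$ is a leader. If $a_G$ and $a_{G'}$ have the same type $T$, then Lemma
\ref{lem:collision} and Fact \ref{fact:challenge} give a certificate with $A=T$. This proves part 1.

For part 2, let $W=A\cup M$, so that $x(W)\leq2$. We claim that for every $m\in M$, the set $W$ contains an entire
type other than that of $m$. Otherwise some transversal meets $W$ only in $m$. None of its members challenges $m$ in
$G$ or $G'$. By Fact \ref{fact:challenge}, $m$ then wins two clusters, contradicting Fact \ref{fact:win}.

If $W$ contains two entire types, then $x(M)=1$ and $W$ is their union, because weights are positive. In this case
we are done. Otherwise $W$ contains exactly one type $T$, and by the claim $T$ is disjoint from $M$. Thus
$T\subseteq A$, and $T=A$ because both have weight $1$.

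It remains to show that $M$ is also a type if $A$ is a type and $x(M)=1$. Since $a_G,a_{G'}\in A$, Lemma
\ref{lem:collision} gives a certificate $(G,G',A,M^*)$ with $M^*$ contained in one type. By minimality $x(M^*)=1$, so
$M^*$ is a type. A point of $M\setminus M^*$ would be challenged by all of $M^*$. This would give $M^*\subsetneq M$,
which is impossible since $x(M)=1$. Therefore $M\subseteq M^*$, and comparing weights gives $M=M^*$.
\end{proof}

\subsection{Algorithm under $(2,\epsilon)$-PR}

Algorithm \ref{alg:main} puts the pieces together. Here ``guess'' means that all possibilities are tried. A run is
abandoned if a step cannot be carried out or if a reduction does not decrease $|U|$.

\begin{algorithm}[h]
\caption{\textsc{Asymmetric $k$-center under $(2,\epsilon)$-PR}}\label{alg:main}
\textbf{Input:} Asymmetric $k$-center instance $(S,d)$.
\begin{enumerate}
\item \textbf{Solve the LP.} Guess $r^*$, $t$, and $B$. Compute the state of Lemma \ref{lem:init}.
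\item \textbf{Form groups.} Compute the groups of Lemma \ref{lem:groups}. Guess at most $K$ groups and discard them.
\item \textbf{Shrink the types.} Proceed in rounds. Guess at most nine rounds to be pins. All other rounds are
reductions.
\begin{itemize}
\item \emph{Pin.} Guess a union $W$ of at most three members of $\F$, a set $Z\subseteq W$ of at most three points,
and a group. Shrink $W$ to $Z$ and discard the group.
\item \emph{Reduction.} Find a certificate $(G,G',A,M)$ minimizing $x(M)$. If there is none, go to step 4. Let $W=A$
if $x(M)<1$, and $W=A\cup M$ otherwise. Find a set $Z$ of $x(W)\in\{1,2\}$ points of $W$ that meets every member of
$\F$ contained in $W$. Shrink $W$ to $Z$.
\end{itemize}
\item \textbf{Complete the solution.} Take the points $a_G$ of the remaining groups and at most $K+9$ guessed points.
Record this set if it has size $k$.
\end{enumerate}
\textbf{Output:} A recorded set of minimum cost, and its Voronoi partition.
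\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A run has at most $n+10$ rounds and makes a constant number of guesses, each from polynomially many options. So the
running time is polynomial. By Lemma \ref{lem:close}, it suffices to exhibit one run that records a set of cost at
most $2r^*$.

Guess correctly in steps 1 and 2. The state is then valid, and at least $k-K$ groups remain, accurate for distinct
clusters. We describe each round of step 3 and check that the state remains valid.

Suppose that the cluster $C_i$ of some remaining group is not $3$-clean. Then there is a set $Z$ of at most three
points of distinct types, such that every transversal containing $Z$ misplaces more than $|C_i|/20>t/10$ points of
$C_i$. We make this round a pin: we shrink the union of these types to $Z$ and discard the group. By Fact
\ref{fact:shrink}, the state remains valid, and every transversal of this and all later states misplaces more than
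$t/10$ points of $C_i$. Different pins concern different clusters. A tenth pin would therefore contradict Fact
\ref{fact:win}, so at most nine are needed.

Otherwise we make this round a reduction, and Lemma \ref{lem:cert} applies. If there is a certificate, then $W$ is a
union of $x(W)$ types. A suitable $Z$ exists, namely the intersection of $W$ with a transversal that meets every
member of $\F$. Any suitable $Z$ has exactly one point of each type in $W$, because these types belong to $\F$. So
the state remains valid by Fact \ref{fact:shrink}. Also, $A$ contains the distinct leaders $a_G$ and $a_{G'}$. Hence
$|W|>x(W)$, and $|U|$ decreases.

Eventually there is no certificate. At that time at least $k-K-9$ groups remain, and by Lemma \ref{lem:cert} their
points $a_G$ have distinct types. In step 4, guess one point of each missing type. The recorded set is a
transversal, so its cost is at most $2r^*$.
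\end{proof}

\section{Hardness under $(\alpha,\epsilon)$-perturbation resilience}

In this section, we describe instances by directed graphs with positive arc lengths. The distance $d(u,v)$ is the
minimum of the shortest path length from $u$ to $v$ and a cap $\Delta$. This obeys the triangle inequality. We will
repeatedly use that a solution which is optimal under an $\alpha$-perturbation has cost at most $\alpha r^*$ under $d$.

\subsection{Hardness of exact recovery}\label{sec:exact}

\begin{theorem}\label{thm:exact}
Fix $\alpha\geq1$. Given $\epsilon$ and an $(\alpha,\epsilon)$-PR instance of asymmetric $k$-center with
$|C_i|>2\epsilon n$ for all $i$, it is NP-hard to find a solution of cost less than $2r^*$, or to find an optimal
clustering.
\end{theorem}

\begin{proof}
Take a 3SAT formula with $k$ variables and $m\geq1$ clauses. For each variable, create two literal points with arcs to
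each other, and $2m$ sinks with arcs from both literals. For each clause, create a sink with arcs from its
literals. All arcs have length $1$. Set $\Delta=2\alpha+1$ and $\epsilon=m/n$.

Any choice of one literal per variable has cost at most $2$, and every other solution has cost $\Delta$. So under any
$\alpha$-perturbation, an optimal solution consists of one literal per variable. The $2m+2$ points of a variable are
within perturbed distance $\alpha$ of its chosen literal, and at distance at least $\Delta$ from all other centers.
Hence only the $m$ clause points can change clusters, and the instance has the required properties.

The solutions of cost less than $2$ are exactly the satisfying assignments, and they have cost $1$. So a solution of
cost less than $2r^*$ decides satisfiability. An optimal clustering yields an optimal solution by choosing the best
center in each cluster.
\end{proof}

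\subsection{Hardness with small clusters}\label{sec:small}

\begin{theorem}\label{thm:small}
Fix $\alpha\geq1$, $\epsilon>0$, $\eta>0$, and $0\leq\gamma<1/2$. Given an $(\alpha,\epsilon)$-PR instance of asymmetric
$k$-center with $|C_i|\geq n^{1-\eta}$ for all $i$, it is NP-hard to find a clustering that is $\gamma$-close to $\OPT$.
\end{theorem}

\paragraph{Proof idea.}
Almost all points lie in equal-sized blocks attached to a small hard instance. If the hard instance can be covered
cheaply, only a few centers can be placed in it, and almost all blocks share a default center. Otherwise every
near-optimal solution has a center next to almost every block, and the blocks separate. Both outcomes are stable.

\paragraph{Formal analysis.}
We use the following consequence of the PCP theorem \cite{ALMSS} and parallel repetition \cite{Raz}, in the
bounded-degree form of \cite{Feige}. A \emph{label cover} instance is a bipartite graph with a left alphabet
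$\Sigma$, a right alphabet $\Sigma'$, and a map $\pi_e:\Sigma\to\Sigma'$ for each edge. We call the edges
\emph{constraints}. A labeling satisfies $e=(u,v)$ if $\pi_e$ maps the label of $u$ to that of $v$. For every
$\sigma>0$, there is a polynomial time reduction from 3SAT to left-regular label cover instances whose degrees and
alphabet sizes are bounded by a function of $\sigma$. If the formula is satisfiable, some labeling satisfies all
constraints. Otherwise no labeling satisfies more than a $\sigma$ fraction.

The next lemma is a weak form of the hardness of hypergraph vertex cover \cite{DGKR}. We include a proof because we
need a linear number of edges.

\begin{lemma}\label{lem:hyper}
For every integer $q\geq2$ and every $\rho\in(0,1)$, there are a constant $D\geq1$ and a polynomial time reduction
from 3SAT to hypergraphs $(V,E)$, with nonempty edges and $1\leq|E|\leq D|V|$, such that the following hold. If the
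formula is satisfiable, then some $|V|/q$ vertices meet all edges. Otherwise every set of at least $\rho|V|$ vertices
contains an edge.
\end{lemma}

\begin{proof}
Let $\ell=q\ln(2/\rho)$, and take a label cover instance with $\sigma<\rho/(2\ell^2)$. The vertices are the pairs
$(u,f)$, where $u$ is a left vertex and $f\in[q]^\Sigma$. For $F\subseteq[q]^\Sigma$, let
\[
L(F)=\{a\in\Sigma\mid f(a)\neq1\text{ for all }f\in F\}.
\]
Consider two constraints $e=(u,v)$ and $e'=(u',v)$, possibly equal, and nonempty sets $F,F'\subseteq[q]^\Sigma$. If
$\pi_e(L(F))$ and $\pi_{e'}(L(F'))$ are disjoint, create the edge $(\{u\}\times F)\cup(\{u'\}\times F')$. There are
$O(1)$ edges per left vertex, and $F=F'=[q]^\Sigma$ always gives an edge.

Suppose that a labeling with left labels $a_u$ satisfies all constraints. An edge that avoids
$\{(u,f)\mid f(a_u)=1\}$ would have $a_u\in L(F)$ and $a_{u'}\in L(F')$. This is impossible, since
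$\pi_e(a_u)=\pi_{e'}(a_{u'})$. So these $|V|/q$ vertices meet all edges.

Conversely, suppose that $I$ contains no edge and $|I|\geq\rho|V|$. Let $I_u=\{f\mid(u,f)\in I\}$, and call $u$
\emph{dense} if $I_u$ has density at least $\rho/2$ in $[q]^\Sigma$. At least a $\rho/2$ fraction of the left vertices
are dense. For dense $u$ we have $(1-1/q)^{|L(I_u)|}\geq\rho/2$, so $|L(I_u)|\leq\ell$. For constraints $e,e'$ as above
with $u,u'$ dense, the sets $\pi_e(L(I_u))$ and $\pi_{e'}(L(I_{u'}))$ intersect, and in particular they are nonempty.
Label each dense $u$ by a uniform element of $L(I_u)$. For each right vertex $v$ with a dense neighbor, fix one
constraint $e'=(u',v)$ with $u'$ dense, and label $v$ by an independent uniform element of $\pi_{e'}(L(I_{u'}))$. Each
constraint at a dense vertex is satisfied with probability at least $1/\ell^2$. The expected fraction of satisfied
constraints exceeds $\sigma$, so the formula is satisfiable.
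\end{proof}

We stack these hypergraphs as in \cite{Chuzhoy}. An \emph{ancestor} of a vertex $w$ is a vertex with a directed path
to $w$, including $w$ itself.

\begin{lemma}\label{lem:layers}
Fix $\xi\in(0,1)$ and $h\geq2$. There is a polynomial time reduction from 3SAT to directed graphs with layers
$V_1,\dots,V_h$, where $|V_1|\geq1/\xi$, arcs go from each layer to the next, and every vertex outside $V_1$ has an
in-neighbor, such that the following hold.
\begin{enumerate}
\item If the formula is satisfiable, then some set of at most $\xi|V_1|$ vertices contains an in-neighbor of every
vertex outside $V_1$.
\item Otherwise, for every $I\subseteq V_1$ with $|I|\geq\xi|V_1|$, there is a vertex of $V_h$ whose ancestors in $V_1$
all lie in $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho_1=\xi$. For $j=1,\dots,h-1$, apply Lemma \ref{lem:hyper} with parameters
$q_j=\lceil hD_1\cdots D_{j-1}/\xi\rceil$ and $\rho_j/2$. This gives a constant $D_j$ and a hypergraph $(V_j,E_j)$. Set
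$\rho_{j+1}=\rho_j/(2D_j)$. The guarantees of Lemma \ref{lem:hyper} are preserved under disjoint copies. By taking
polynomially many copies of each hypergraph, we may assume that $|V_1|\geq1/\xi$ and $|E_j|=|V_{j+1}|$ for $j<h-1$.
Identify $E_j$ with $V_{j+1}$, let $V_h=E_{h-1}$, and add an arc from each vertex to each edge containing it.

In case 1, take the union of the vertex covers. Since $|V_j|\leq D_1\cdots D_{j-1}|V_1|$, each has size at most
$\xi|V_1|/h$. In case 2, a subset of $V_j$ of density at least $\rho_j$ contains at least
$\rho_j|V_j|/2\geq\rho_{j+1}|E_j|$ edges. Otherwise, removing a vertex from each of them would leave a set of density
at least $\rho_j/2$ with no edge. By induction, the vertices of $V_j$ whose ancestors in $V_1$ all lie in $I$ have
density at least $\rho_j>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
We may assume that $\alpha$ is an integer. Choose a rational $\xi>0$ with $3\xi\leq\epsilon$ and $4\xi<1/2-\gamma$, and set
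\[
\tau=\frac1{2\alpha},\qquad R=2\alpha+1,\qquad h=\Delta=\alpha(R+1)+1 .
\]
Take the graph of Lemma \ref{lem:layers}, with arcs of length $1$ and vertex set $V=\{v_1,\dots,v_m\}$. For each
$v\in V$, fix an ancestor $\phi(v)\in V_1$. Add the following points.
\begin{itemize}
\item A point $s$ with arcs of length $1$ to all of $V_1$, a point $g$, and a set $P$ of $m+1$ points with arcs of
length $R$ between all ordered pairs of them. We call the $\nu=2m+3$ points of $V\cup P\cup\{s,g\}$ \emph{hubs}.
\item For each hub, $b-1$ private sinks, with arcs of length $\tau^{m+2}$ from the hub.
\item For each $u\in V_1$, a \emph{block} $H_u$ of $\lceil3\nu/\xi\rceil b$ sinks. Each point of $H_u$ has an arc of
length $\tau$ from $g$, and an arc of length $\tau^{a+1}$ from each $v_a$ with $\phi(v_a)=u$.
\end{itemize}
Let $k=|P|+2+\lfloor\xi|V_1|\rfloor$, so $k<\nu$. The ratio $n/b$ is polynomial in $m$ and does not depend on $b$, so a
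polynomially large $b$ satisfies $b\geq n^{1-\eta}$. There are $\nu b$ points outside the blocks, and
$\nu b+2k\leq\xi n$.

Some hub is not a center, so $r^*\geq1$. In an optimal solution, we can therefore replace a sink by a hub with an arc
to it, or by any unused hub if that hub is already a center. So we may take $\OPT$ to have only hubs as centers. Each
of its clusters contains a hub and its private sinks, which gives $|C_i|\geq b\geq n^{1-\eta}$.

Let $X$ be optimal under some $\alpha$-perturbation. Say that $X$ \emph{hits} $H_u$ if it contains some $v\in V$ with
$\phi(v)=u$. Since $\alpha\tau<1$, the non-centers of a hit block all go to the center $v_a$ with $\phi(v_a)=u$ and $a$
largest. If $g\in X$, the non-centers of all other blocks go to $g$, because every other center is at distance at
least $1$ from them.

Case 1: the formula is satisfiable. The set from Lemma \ref{lem:layers}, together with $P\cup\{s,g\}$, shows that
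$r^*\leq2$. So $X$ has cost at most $2\alpha<R$ under $d$, and it must contain $P\cup\{s,g\}$. Hence $X$ hits at most a
$\xi$ fraction of the blocks.

Case 2: the formula is unsatisfiable. The set $V\cup\{s,g\}$, together with one point of $P$, shows that $r^*\leq R+1$.
So $X$ has cost less than $h$ under $d$. Let $I$ be the set of $u\in V_1$ whose block is not hit. If $|I|\geq\xi|V_1|$,
take the vertex $w\in V_h$ given by Lemma \ref{lem:layers}. Since $d(s,w)=h$, the set $X$ contains an ancestor $v\in V$
of $w$. Then $\phi(v)\in I$, although its block is hit. This is a contradiction, so $X$ hits all but a $\xi$ fraction
of the blocks.

Now compare an optimal clustering with centers $X$ to $\OPT$, whose centers also satisfy the conclusions above. Set
aside the points outside the blocks and the centers of both solutions. Also set aside the blocks hit by either
solution in Case 1, and the blocks missed by either solution in Case 2. This removes at most $3\xi n$ points. On the
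remaining points the two clusterings coincide: there is a single cluster in Case 1, and one cluster per block in
Case 2. Hence the instance is $(\alpha,\epsilon)$-PR in both cases.

Finally, $\OPT$ has a cluster of at least $(1-3\xi)n$ points in Case 1. In Case 2, all its clusters have at most
$3\xi n+n/|V_1|\leq4\xi n$ points. So a $\gamma$-close clustering has a cluster of more than $n/2$ points if and only if
the formula is satisfiable.
\end{proof}

\section{Conclusion}

When the optimal clusters have more than $2\epsilon n$ points, allowing $\epsilon n$ points to move does not change
the level of perturbation resilience at which asymmetric $k$-center becomes tractable. At $\alpha=2$ we find a
$2$-approximation whose clustering is $\epsilon$-close to the optimal one. Unless $P=NP$, no larger constant $\alpha$
gives a better ratio, gives exact recovery, or removes the need for a size condition.

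Some questions remain. Our proof uses the bound $2\epsilon n$ through majority arguments, and we do not know whether
clusters of size $\beta\epsilon n$ suffice for every constant $\beta>0$. It would also be useful to have an algorithm with
a small exponent. Finally, we have not addressed whether symmetric $k$-center can be solved exactly under
$(2,\epsilon)$-PR with large clusters.

\end{document}
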